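\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{\bf Smooth Self-Similar Massless Scalar Fields in Spherical
Symmetry: Infinitely Many Solutions, None of Them Critical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study continuously self-similar solutions of the four-dimensional,
spherically symmetric Einstein equations with a real massless scalar
field. Those with a regular centre are labelled by one parameter $k$.
Two non-flat ones were known to be smooth at the past light cone of
the singularity: the flat Friedmann solution and a solution found
numerically. We prove that for every integer $n\ge1$ there is an
analytic solution with $n<1/(1-k^2)<n+1$. We reduce the linear
perturbation equations to one Schr\"odinger equation and show that
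any such solution has at least $n-1$ unstable modes. We also prove
that every smooth non-flat solution contains trapped spheres.
Self-similarity of the second kind gives no further solution with a
regular centre. Hence neither kind provides a smooth critical solution.
\end{abstract}

\section{Introduction}

Initial data for a self-gravitating field may disperse or may form a
black hole, and the boundary between the two outcomes has a structure
of its own. Choptuik [1] found numerically that, for a spherical
massless scalar field, evolutions near this boundary approach a
universal self-similar solution. Such a critical solution has to pass
two tests. It must lie at the threshold of collapse, and it must have
exactly one unstable mode, whose growth rate fixes the scaling
exponent of the mass [2]. Since it arises from smooth data, it is also
required to be smooth at the centre and on the past light cone of the
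singularity. Choptuik's solution, whose existence was proved by
Reiterer and Trubowitz [3], is only discretely self-similar. It is
natural to ask whether a continuously self-similar solution can play
the same role.

Christodoulou [4] and Brady [5] reduced the homothetic scalar field
equations to a plane dynamical system with a parameter $k$. For
$0<k^2<1/3$, Christodoulou obtained naked singularities, which have
only finite differentiability at the past light cone. Their stability
for small $k$ was established by Singh and Zheng [6,7]. At $k^2=1/3$
the solution is the flat Friedmann universe. Brady, Choptuik, Gundlach
and Neilsen [8] found numerically a second analytic solution, at
$k^2\simeq0.577$. According to their computations it has one unstable
mode, with growth rate about $1.065$, and an apparent horizon. Harada
and Maeda [9] studied perturbations which are not smooth at the light
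cone. To our knowledge, no smooth solution other than the Friedmann
one has been proved to exist, and no third one has been reported.

More is known in $2+1$ dimensions, where Garfinkle [10] found an
explicit infinite family of analytic solutions. Its modes were
computed by Garfinkle and Gundlach [11], and it enters the recent
construction of threshold solutions by Cicortas and Rodnianski [12].
In four dimensions, Sharif [13] perturbed one background with
kinematic self-similarity of the second kind and concluded that there
is no critical solution. That background was taken from a
$(2+1)$-dimensional study and, as we shall see, does not solve the
four-dimensional equations.

In this paper we treat all solutions of the first and second kinds
with a regular centre. Put $N=1/(1-k^2)$. Our results are as follows.
\begin{enumerate}
\item[(i)] Each interval $n<N<n+1$, $n\ge1$, contains at least one and
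at most finitely many smooth solutions. They are analytic, and there
are no other smooth non-flat solutions (Theorem 1).
\item[(ii)] A smooth solution with $n<N<n+1$ has at least $n-1$
distinct real unstable modes, none of them pure gauge (Theorem 2).
\item[(iii)] Every smooth non-flat solution contains trapped spheres,
and so does not lie at the threshold of collapse (Theorem 3).
\end{enumerate}
The idea of shooting between consecutive resonances of a node is known
from the construction of smooth implosions of a gas [14,15], and its
mechanism is analysed in [16]. The mismatch between the analytic curve
of a node and the separatrix of a nearby saddle, which underlies
(iii), is known for unfoldings of a generic saddle-node [17]. The new
ingredient here is that, in suitable variables, the Taylor recursions
of the Einstein equations have a definite sign. This gives all three
results for every $n$, with no asymptotics and no numerical input.

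Section 2 sets up the self-similar equations, and section 3 constructs
the smooth backgrounds. The perturbation equation is derived in
section 4 and solved near the light cone in section 5. In section 6 we
impose the boundary conditions and count modes. Section 7 deals with
trapped spheres, and section 8 discusses the results.

\section{Self-Similarity of the First and Second Kinds}

We use the signature $(-+++)$ and units in which the field equations
are $R_{ab}=2\phi_a\phi_b$, $\Box\phi=0$. The area radius is $r$.

\subsection{The second kind}

The solutions of the second kind have the form
\[
ds^2=-e^{2\Phi}dt^2+e^{2\Psi}d\bar r^2+r^2d\Omega^2,\qquad
r=\bar rS,\qquad \phi=\phi_0+q_0\ln(-t),
\]
where $\Phi,\Psi,S,\phi_0$ depend only on $\bar r/(-t)^{1/\alpha}$ and
$\alpha\ne0,1$. The following elementary fact has counterparts for
perfect fluids [18].

\begin{proposition}
If $\bar r=0$ is a regular centre, with $t$ a regular time coordinate
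there, then the spacetime is flat or is the flat Friedmann universe
with scale factor $(-t)^{1/3}$.
\end{proposition}

\begin{proof}
The wave equation and the diagonal Einstein equations in an
orthonormal frame are sums of a part with time derivatives and a
spatial part. These equal $t^{-2}$ and $\bar r^{-2}$, respectively,
times functions of the similarity variable. As $\alpha\neq1$, the two
parts vanish separately. The spatial parts of the wave equation and of
the $tt$ equation are
\[
(e^{\Phi-\Psi}r^2\phi_{\bar r})_{\bar r}=0,\qquad
(e^{\Phi-\Psi}r^2\Phi_{\bar r})_{\bar r}=0 .
\]
By regularity at the centre, $\phi_0$ and $\Phi$ are constant. The
spatial part of the $\bar r\bar r$ equation is then
$(e^{-\Psi}r_{\bar r})_{\bar r}=0$, so $e^\Psi=r_{\bar r}$. If $q_0=0$
the spacetime is vacuum, hence flat. Otherwise the time part of the
wave equation gives $(r^2r_{\bar r}/t)_t=0$. Since $r=0$ at
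$\bar r=0$, we get $r=(-t)^{1/3}\chi(\bar r)$, which is the Friedmann
metric.
\end{proof}

The background of [13] is a flat Friedmann metric with scale factor
$(-t)^{1/2}$ and $\phi=\phi(t)$. It has $R_{\theta\theta}\neq0$, so it
is not a solution. The true Friedmann solution is also homothetic, and
it is therefore enough to study the first kind.

\subsection{The first kind}

Write a general spherical metric as
\[
ds^2=r^2\left[M(-d\tau^2+dx^2)+d\Omega^2\right],
\]
and put $\ell=\ln r$, $\partial_\pm=\partial_\tau\pm\partial_x$,
$a_\pm=\partial_\pm\ell$, $b_\pm=\partial_\pm\phi$. The field equations
are
\begin{equation}\label{fe}
\begin{gathered}
\partial_\mp a_\pm=-2a_+a_--M,\qquad
\partial_\mp b_\pm=-a_+b_--a_-b_+,\\
\partial_\pm a_\pm=a_\pm^2+a_\pm\partial_\pm\ln M-b_\pm^2 .
\end{gathered}
\end{equation}
The remaining Einstein equation follows from the Bianchi identity
wherever $dr\ne0$.

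Consider a homothetic solution with a regular centre. Let $t<0$ be
proper time at the centre, with $t=0$ at the fixed point of the
homothety. Label the radial null rays $\tau\pm x=\mathrm{const}$ by
the value of $-\ln(-t)$ at which they meet the centre. Then the
homothety is $\partial_\tau$, and (compare [4,5])
\[
r=e^{-\tau}R(x),\qquad M=M(x),\qquad \phi=k\tau-f(x).
\]
The centre is $x=0$. We may take $k\geq0$. On the centre
$\phi=-k\ln(-t)+\mathrm{const}$, so different values of $k$ give
different solutions. With a prime for $d/dx$, define
\begin{gather*}
p=R'/R,\qquad q=f',\qquad \ve=1-k^2,\qquad c=\sqrt{1+k^2},\\
W=p^2-1,\qquad \sigma=kp-q,\qquad E=p-kq=\ve p+k\sigma .
\end{gather*}
Then Eqs.~\eqref{fe} are equivalent to
\begin{equation}\label{pq}
p'=-\ve W-\sigma^2,\qquad q'=2(k-pq),\qquad M=c^2W-\sigma^2 .
\end{equation}
We shall often use the consequences
\begin{equation}\label{cons}
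p'=M-2W,\qquad \sigma'=kM-2p\sigma,\qquad M'=-2EM .
\end{equation}

We recall the Briot--Bouquet theorem [19]. Let $xw'=F(x,w,k)$, with
$F$ analytic and $F(0,0,k)=0$, and suppose that no eigenvalue of
$F_w(0,0,k)$ is a positive integer. Then there is exactly one analytic
solution with $w(0)=0$, and it is analytic in $k$. If the eigenvalues
are negative, no other solution tends to zero as $x\downarrow0$.

At a regular centre $\hat p=p-1/x$ and $q$ tend to zero. They satisfy
\[
x\hat p'=-2\hat p+2kq+x(\ve-\hat p^2+2k\hat pq-q^2),\qquad
xq'=-2q+2x(k-\hat pq).
\]
So there is exactly one such solution for each $k$. It is analytic in
$(x,k)$, and odd in $x$ by uniqueness. Hence $R/x$, $x^2M$ and $f$ are
even and analytic, $x^2M\to1$, and the spacetime is analytic at the
centre. For $k=0$ it is flat, and from now on $k>0$.

Eqs.~\eqref{pq} and \eqref{cons} give in turn $M>0$, $\sigma>0$, $p>1$
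and $0<q<k$. Since $p'\le1-p^2+2k^2p$, the solution exists for all
$x>0$. If $k<1$, then $p'\le-\ve W$. So $p$ decreases to $1$, $M$
decreases from $\infty$ to $0$, and the orbit ends at the node
$(p,q)=(1,k)$, whose eigenvalues are $-2\ve$ and $-2$. We regard
$\sigma$ as a function of $M$ along this orbit, and put $N=1/\ve$.

We call the solution \emph{smooth} if it extends as a $C^\infty$
solution across the past light cone $x=\infty$ of the singularity.

\begin{lemma}\label{smooth}
If the solution is smooth, then $k<1$ and $\sigma(M)$ is $C^\infty$ up
to $M=0$. Conversely, if $k<1$ and $\sigma(M)$ is analytic at $M=0$,
then the solution extends analytically across the cone.
\end{lemma}

\begin{proof}
On an outgoing ray, $d\zeta=r^2M\,dx$ defines an affine parameter, and
\[
p-1=r^2M\ell_\zeta,\qquad k-q=r^2M\phi_\zeta,\qquad
E=\ve+(p-1)+k(k-q).
\]
For a smooth solution, $\ell$ and $\phi$ are smooth in $\zeta$ up to a
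finite endpoint. By \eqref{cons}, $Me^{2\ve x}$ then has a positive
limit, and finiteness of $\zeta$ forces $\ve>0$. Moreover
$M_\zeta=-2\ve/r^2-2M(\ell_\zeta+k\phi_\zeta)$. So $M$ is smooth in
$\zeta$ with a simple zero, and $p$, $q$, $\sigma$ are smooth in $M$.

For the converse put
\[
u=-e^{-\ve(\tau-x)},\qquad v=-e^{-\ve(\tau+x)},\qquad
z=v/u=e^{-2\ve x}.
\]
Since $zM_z=NEM$ and $NE=1+O(M)$ is analytic, $M$ is analytic in $z$
with $M_z(0)>0$. Integrating $p-1$ and $k-q$, we obtain
\begin{equation}\label{uv}
\begin{gathered}
r=(-u)^N\rho(z),\qquad \phi=-kN\ln(-u)+\hat f(z),\\
ds^2=-N^2r^2\,\frac{M}{z}\,\frac{du\,dv}{u^2}+r^2d\Omega^2,
\end{gathered}
\end{equation}
with $\rho>0$ and $\hat f$ analytic at $z=0$.
\end{proof}

For $k^2=1/3$, that is $N=3/2$, the solution is
\begin{equation}\label{frw}
p=\frac{2+T^2}{3T},\qquad q=kT,\qquad
T=\tanh\frac{2x}3=\frac{1-z}{1+z}.
\end{equation}
This is the Friedmann universe.

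\section{Smooth Background Solutions}

\begin{theorem}
A non-flat homothetic solution with a regular centre can be smooth
only if $k<1$ and $N$ is not an integer, and it is then analytic. The
only smooth solution with $1<N<2$ is the Friedmann universe. For every
$n\ge2$, the set of smooth solutions with $n<N<n+1$ is finite and not
empty.
\end{theorem}

We first find the signs of the Taylor coefficients at the node. Let
$P=p-1$ and $D=M\,d/dM$, so that $d/dx=-2ED$. By \eqref{cons},
\begin{equation}\label{curve}
2E\,D\sigma=2p\sigma-kM .
\end{equation}
Using $D(M+\sigma^2)=2c^2p\,DP$, we can write the equations of the
orbit as
\[
\sigma-\ve D\sigma=kc^2DP,\qquad 2c^2P=M+\sigma^2-c^2P^2 .
\]
A subscript $j$ on $\sigma$, $P$ or their products denotes the
coefficient of $M^j$. Thus
\begin{equation}\label{rec}
(1-\ve j)\sigma_j=kc^2jP_j,\qquad
2c^2P_j=\delta_{j1}+\sum_{i=1}^{j-1}
\left(\sigma_i\sigma_{j-i}-c^2P_iP_{j-i}\right).
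\end{equation}
In particular $P_1=1/(2c^2)$ and $\sigma_1=1/(2k)$.

\begin{lemma}\label{pos}
We have $P_j>0$ for $1\le j<N+1$, and $\sigma_j>cP_j$ for $1\le j<N$.
\end{lemma}

\begin{proof}
If $\sigma_i>cP_i>0$ for all $i<j$, then $P_j>0$ by \eqref{rec}. If
also $j<N$, then $\sigma_j/P_j=kc^2j/(1-\ve j)\ge c^2/k>c$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
\emph{Integer $N$.} If $N=m\geq2$ and $\sigma(M)$ were $C^\infty$,
Eq.~\eqref{rec} with $j=m$ would give $P_m=0$. This contradicts
Lemma~\ref{pos}.

\emph{The non-analytic coefficient.} Put $y=kM/\sigma$. Then
\begin{equation}\label{y}
y'=y(2kq-y)=y(2k^2p-y)-2k^2M .
\end{equation}
Since $p$ decreases, $q\ge\min\{q(1),k/p(1)\}$ for $x\ge1$. Hence $y$
is bounded below for $x\geq1$, and $\sigma=O(M)$ locally uniformly in
$k$.

Fix an integer $m\ge2$, let $m-1<N<m+1$, and set
$w=\sigma-\sum_{j<m}\sigma_jM^j$. Eq.~\eqref{curve} becomes
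\[
Dw=\bigl(N+H(M,w)\bigr)w+M^mK(M).
\]
Here $H$ and $K$ are analytic, also in $k$, and $H(0,0)=0$. Comparison
with \eqref{rec} gives $K(0)=-\beta_m$, where
\[
\beta_m=Nkc^2mP_m>0,\qquad \sigma_m=\frac{\beta_m}{N-m}\quad(N\ne m).
\]
The function $I(M)=\exp\left(-\int_0^MH(s,w(s))\,ds/s\right)$ is
continuous in $k$ and equals $1+O(M)$ locally uniformly. We have
$(IwM^{-N})_M=IKM^{m-N-1}$. For $N\neq m$ it follows that
\begin{equation}\label{C}
IwM^{-N}=C+\frac{\beta_m}{N-m}M^{m-N}
+\int_0^M(IK+\beta_m)\,s^{m-N-1}ds
\end{equation}
with a constant $C=C(N)$. Therefore
\[
\sigma=\sum_{j<N}\sigma_jM^j+CM^N+o(M^N),
\]
which shows that $C$ does not depend on the choice of $m$. If $C\ne0$,
the solution is not smooth. On the other hand, for non-integer $N$ the
Briot--Bouquet theorem gives an analytic solution $\sigma^{\rm an}$ of
\eqref{curve}. The difference $\sigma-\sigma^{\rm an}$ satisfies a
linear equation with coefficient $N+O(M)$, so it equals
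$CM^N(1+O(M))$. Thus the solution is smooth if and only if $C=0$, and
then it is analytic.

\emph{Existence.} Evaluate \eqref{C} at a fixed small $M$. The left
side and the integral are continuous in $N$ on all of $(m-1,m+1)$.
Hence $C$ is continuous for $N\neq m$, and
\[
C\to+\infty\quad(N\uparrow m),\qquad C\to-\infty\quad(N\downarrow m).
\]
Taking $m=n$ and $m=n+1$, we see that $C$ has a zero in $(n,n+1)$ for
each $n\ge2$. The zeros lie in a compact subinterval. Locally they are
the zeros of $\sigma-\sigma^{\rm an}$ at a fixed $M$, which is analytic
in $k$. As $C$ is not identically zero, they are finite in number.

\emph{The interval $1<N<2$.} Put $\Xi=y-2k^2p-2k^2\sigma/c$ and
$\Delta=1-2k^2-2k^3/c$. The function $\Delta(k)$ is decreasing and
vanishes at $k^2=1/3$. From \eqref{pq}, \eqref{cons} and \eqref{y},
\[
\Xi'=-\Bigl(y+\frac{2\sigma}c\Bigr)\Xi+\frac{2k}c\,\Delta M,\qquad
\Xi=\frac\Delta x+O(x)\quad(x\to0).
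\]
If $\Delta\neq0$, then $\Delta^{-1}\Xi\exp\int(y+2\sigma/c)\,dx$ is
positive and increasing. For a smooth solution $y=2k^2+O(M)$, so
$|\Xi|\ge\mathrm{const}\cdot e^{-2k^2x}$ for large $x$. But also
$\Xi=O(M)=O(e^{-2\ve x})$. This is impossible, because $N<2$ means
$k^2<\ve$.
\end{proof}

\section{Linear Perturbation of the Field Equations}

Fix a smooth background. We have
$\partial(\ell,\phi)/\partial(\tau,x)=-\sigma$. Since $r\sigma\neq0$
at the centre and $\sigma/z\neq0$ at the cone, $(r,\phi)$ are analytic
coordinates up to both boundaries. We remove all gauge freedom by
taking $\delta r=\delta\phi=0$.

For a general solution, introduce the scalars and the null vectors
\[
h=|\nabla r|^2=-\frac{a_+a_-}M,\qquad \theta_\pm=\frac{b_\pm}{a_\pm},
\qquad L_\pm=\frac{\partial_\pm}{a_\pm}
=\partial_\ell+\theta_\pm\partial_\phi ,
\]
and put $G=1/h$, $\Theta=\theta_+-\theta_-$. Eqs.~\eqref{fe} give
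\begin{align}
L_\pm\ln h&=G-1-\theta_\pm^2,\label{ea}\\
L_\mp\theta_\pm&=\pm\Theta-G\theta_\pm .\label{eb}
\end{align}
Where $a_\pm$ and $\Theta$ do not vanish, these four equations are an
invertible linear recombination of the four equations \eqref{fe}.
Eqs.~\eqref{ea} say that
\[
(\ln h)_\phi=-(\theta_++\theta_-),\qquad
(\ln h)_\ell=G-1+\theta_+\theta_- .
\]
So $h(r,\phi)$ determines $\theta_\pm$ and the whole metric:
\begin{equation}\label{met}
g^{rr}=h,\qquad g^{r\phi}=-\frac{h_\phi}{2r},\qquad
g^{\phi\phi}=\frac{rh_r+h-1}{r^2}.
\end{equation}
The sum of the two equations \eqref{eb} is the identity
$(\ln h)_{\ell\phi}=(\ln h)_{\phi\ell}$. Thus the metric \eqref{met}
solves all the field equations if and only if \eqref{eb} holds with
the upper sign. The same is true of the linearized equations, because
the relations just used are linear in the left-hand sides minus the
right-hand sides.

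Let $\delta h=h\eta$ and $\delta\theta_\pm=t_\pm$. Linearization gives
\begin{gather*}
(L_\pm+G)\eta=\mp\Theta t_\pm,\\
L_-t_++(\partial_\phi\theta_++1)t_-+(G-1)t_+-G\theta_+\eta=0 .
\end{gather*}
On the background, $\partial_\phi$ acts on functions of $x$ as
$\sigma^{-1}d/dx$, and
\begin{gather*}
a_\pm=-1\pm p,\qquad G=\frac MW,\qquad
\theta_\pm=\frac{\sigma}{p\mp1}-k,\qquad \Theta=\frac{2\sigma}W,\\
(p-1)\,\partial_\phi\theta_+=2+y-(p+1)G .
\end{gather*}
With $F_\pm=(\partial_\pm+a_\pm G)\eta$ we have
$t_\pm=-(p\pm1)F_\pm/(2\sigma)$, and so
\[
\partial_-F_+=(1-p-y+2pG)F_++\bigl(1+p+y-(p+1)G\bigr)F_-
+2\sigma G\theta_+\eta .
\]
Expanding this with $G'=2G(2p-E-pG)$, we obtain
\begin{gather*}
\eta_{\tau\tau}-2\eta_\tau=\eta_{xx}+2\omega\eta_x+Z\eta,\\
\omega=2pG-p-y=\Bigl(\ln\frac{RW}\sigma\Bigr)',\qquad
Z=2G\left[M+c^2-p(E+y)\right].
\end{gather*}
For a mode with growth rate $\lambda$ we write
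\begin{equation}\label{mode}
\eta=e^{\lambda\tau}\frac{\sigma\psi(x)}{RW},\qquad\text{that is,}\qquad
\delta h=e^{\lambda\tau}\frac{k\psi(x)}{Ry},
\end{equation}
and put $\kappa=\lambda-1$. Then $\psi''=(V+\kappa^2)\psi$ with
$V=\omega'+\omega^2-Z-1$. In this expression the terms containing $G$
add up to $2G[\ve-p(E+y)]=-2\ve M-2c^2py$. Simplifying the rest by
\eqref{y}, we arrive at the master equation
\begin{equation}\label{master}
\psi''=(V+\kappa^2)\psi,\qquad V=3(W-M)-2y' .
\end{equation}

\section{Solutions of the Linear Perturbation Equation}

Let the background be smooth, with $n<N<n+1$ and $n\ge2$. Then
$1/2<k^2<1$. The potential is analytic in $z$ and vanishes at $z=0$,
so we may write $V=-\sum_{i\ge1}U_iz^i$.

\begin{lemma}\label{U}
$U_i>0$ for $1\le i\le n-1$.
\end{lemma}

\begin{proof}
Put $Y=2k^2-y=\sum_{j\ge1}Y_jM^j$, so that $y'=2E\,DY$.
Eqs.~\eqref{y} and \eqref{master} become
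\begin{gather}
2(k^2-\ve D)Y=2(\ve P+k\sigma)DY+Y^2+2k^2PY+2k^2M-4k^4P,\label{Y}\\
-V=4E\,DY+\frac3{c^2}(k^2M-\sigma^2).\label{VY}
\end{gather}
We claim that $Y_j\ge k\sigma_j$ for $1\le j\le n-1$. First,
\[
Y_1=\frac{k^2}{c^2(2k^2-1)}\ge\frac12=k\sigma_1 .
\]
Let $2\le j\le n-1$ and assume the claim for smaller indices. By
\eqref{rec} and Lemma~\ref{pos}, $2c^2P_j\le(\sigma^2)_j$. Hence
\[
4k^4P_j\le k^2(\sigma^2)_j\le(Y^2)_j,\qquad
(\sigma\,DY)_j\ge k(\sigma\,D\sigma)_j=\tfrac12kj(\sigma^2)_j .
\]
The other terms on the right of \eqref{Y} are non-negative at order
$j$, so
\[
2(k^2-\ve j)Y_j\ge k^2j(\sigma^2)_j\ge2k^2c^2jP_j=2k(1-\ve j)\sigma_j .
\]
Since $0<\ve(N-1-j)=k^2-\ve j<1-\ve j$, the claim follows.

In \eqref{VY} the coefficient of $M$ is $4\ve Y_1+3k^2/c^2>0$. For
$2\le j\le n-1$ the coefficient of $M^j$ is at least
$(2k^2j-3/c^2)(\sigma^2)_j$, which is positive because $4k^2c^2>3$.
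Finally, $zM_z=M(1+P+Nk\sigma)$ and Lemma~\ref{pos} show that the
coefficients of $M(z)$ are positive through order $n$. Substituting
$M(z)$ proves the lemma.
\end{proof}

The point $z=0$ is a regular singular point of \eqref{master}. The
Frobenius solution is
\begin{equation}\label{frob}
\psi_\kappa=e^{-\kappa x}\sum_{j\ge0}f_jz^j,\qquad f_0=1,\qquad
4\ve j(\kappa+\ve j)f_j=-\sum_{i=1}^jU_if_{j-i}.
\end{equation}
It is meromorphic in $\kappa$, with at most simple poles at
$\kappa=-\ve j$. Such poles are familiar from scattering by sums of
exponential potentials [20]; here we need the signs of their residues.

Let $1\le j\le n-1$. At $\kappa=-\ve j$, Lemma~\ref{U} and
\eqref{frob} give $f_0,\dots,f_{j-1}>0$. So $f_j$ has a negative
residue there. The residue of $\psi_\kappa$ solves \eqref{master} and
has leading term proportional to $e^{\ve jx}z^j=e^{-\ve jx}$. It is
therefore a negative multiple of $\psi_{\ve j}$. Consequently
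\[
\tilde\psi_\kappa=\psi_\kappa\prod_{i=1}^{n-1}(\kappa+\ve i)
\]
is analytic in $\kappa$ for $\kappa>-n\ve$, is never the zero
solution there, and satisfies
\begin{equation}\label{sign}
\tilde\psi_{-\ve j}=(-1)^j\gamma_j\tilde\psi_{\ve j},\qquad
\gamma_j>0,\qquad j=0,1,\dots,n-1 .
\end{equation}

\section{Boundary Conditions and Unstable Modes}

We require the perturbed metric to be analytic at both boundaries.

\noindent(i) \emph{The centre.} Here $V-2/x^2$ is even and analytic.
So \eqref{master} has a solution $\psi^{\rm reg}=x^2(1+O(x^2))$, even
in $x$ and entire in $\kappa^2$. For this solution \eqref{mode} gives
$\delta h=r^2\varpi(r^2,\phi)$ with $\varpi$ analytic. In Cartesian
coordinates $X^i$, Eq.~\eqref{met} yields
\[
\delta g^{ij}=\varpi X^iX^j,\qquad
\delta g^{i\phi}=-\tfrac12\varpi_\phi X^i,\qquad
\delta g^{\phi\phi}=3\varpi+r\varpi_r ,
\]
all of which are analytic.

\noindent(ii) \emph{The light cone.} By \eqref{uv} and \eqref{mode},
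$\delta h=(-u)^{-\lambda N}ke^{\kappa x}\psi/(\rho y)$. Thus the
perturbation is analytic at the cone when $e^{\kappa x}\psi$ is
analytic in $z$. This holds for $\tilde\psi_\kappa$.

A \emph{mode} is a non-zero solution satisfying both conditions, and
it is unstable if $\mathrm{Re}\,\lambda>0$. No mode is pure gauge,
because $h$, $r$ and $\phi$ are scalars and $\delta h\neq0$ at fixed
$r$ and $\phi$.

\begin{theorem}
A smooth solution with $n<N<n+1$ has at least $n-1$ unstable modes.
They have distinct real growth rates $\lambda_1,\dots,\lambda_{n-1}$
with
\[
(j-1)\ve\le|\lambda_j-1|\le j\ve ,
\]
so that $1-k^2<\lambda_j<1+k^2$.
\end{theorem}

\begin{proof}
We may assume $n\ge2$. Let $J(\kappa)$ be the Wronskian of
$\psi^{\rm reg}$ and $\tilde\psi_\kappa$. It is real and continuous
for $\kappa>-n\ve$, and each of its zeros gives a mode. Since
$\psi^{\rm reg}$ is even in $\kappa$, Eq.~\eqref{sign} gives
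\[
J(-\ve j)=(-1)^j\gamma_jJ(\ve j),\qquad j=0,\dots,n-1 .
\]
Fix $j$ with $1\le j\le n-1$. If $J(\ve j)=0$, choose the zero
$\kappa_j=-\ve j$. If $J(\ve j)\ne0$ but $J(\ve(j-1))=0$, choose
$\kappa_j=\ve(j-1)$. Otherwise $J(\kappa)J(-\kappa)$ has opposite signs
at $\kappa=\ve(j-1)$ and $\kappa=\ve j$, so $J$ has a zero with
$\ve(j-1)<|\kappa_j|<\ve j$. These choices are distinct, and
$|\kappa_j|\le(n-1)\ve<k^2$. Put $\lambda_j=1+\kappa_j$.
\end{proof}

For the Friedmann solution \eqref{frw} the bound is attained. There
\[
V=\frac{8}{9\sinh^2(2x/3)}-\frac1{3\cosh^2(2x/3)},
\]
and $\psi^{\rm reg}$ is proportional to
$T^2(1-T^2)^{3\kappa/4}\,{}_2F_1(\frac{3\lambda}4,1+\frac{3\lambda}4;
\frac52;T^2)$. Condition (ii) holds only when the series terminates,
that is, for $\lambda=0,-4/3,-8/3,\dots$. This recovers the known
stability of that solution [8].

\section{Trapped Spheres}

Counting modes excludes the solutions with $N>3$ as critical
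solutions. The following geometrical result excludes all of them. It
was observed numerically in [8] for the solution found there.

\begin{theorem}
Every smooth non-flat homothetic solution with a regular centre,
continued analytically across the past light cone, contains trapped
spheres arbitrarily close to the singular point.
\end{theorem}

\begin{proof}
For $z<0$ put $x=-\frac N2\ln|z|$. Eqs.~\eqref{pq}, \eqref{cons} and
\eqref{uv} continue to hold, now with $M<0$, and
\[
\ell_u=\frac{N(1+p)}{2u},\qquad \ell_v=\frac{N(1-p)}{2v}.
\]
So spheres with $u<0<v$ and $p>1$ are trapped, and by scaling it is
enough to find one. For the Friedmann solution they occur at $T>2$. By
Theorem 1 we may therefore assume $N>2$, so that $k^2>1/2$.

\emph{Step 1: the orbit crosses $p=1$ or tends to the saddle $(k,1)$.}
Let a dot denote $-d/dx$, which points away from the cone. Then
\begin{gather*}
\dot p=E^2+\ve(q^2-1),\qquad \dot q=2(pq-k),\qquad \dot M=2EM,\\
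\dot E=E(E-2kq)+(3k^2-1)(1-q^2).
\end{gather*}
If the orbit reaches $p=1$, it crosses, because there
$\dot p=\sigma^2=-M>0$. Suppose that it never does. It starts in the
bounded region $\mathcal R=\{E>0,\ |q|<1,\ p<1\}$. It cannot leave
through $E=0$, $|q|<1$, where $\dot E>0$, or through the equilibria
$\pm(k,1)$.

If it leaves through $q=\pm1$, then $p>\pm k$ at that point. Now $p$
increases while $|q|>1$, so $\dot q$ points away from $\mathcal R$ on
a fixed strip adjoining $q=\pm1$. Hence $|q|-1$, and with it $\dot p$,
is eventually bounded below by a positive constant. The solution
cannot blow up while $p$ is bounded, since the equation for $q$ is
linear. Thus $p$ reaches $1$, a contradiction.

So the orbit stays in $\mathcal R$, and $M$ decreases to a negative
limit. On its limit set $E=0$, hence $\dot E=0$ and $q=\pm1$. The
orbit therefore tends to $(k,1)$ or to $(-k,-1)$. The second case is
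impossible, as $\dot E>0$ in $\mathcal R\cap\{q<0\}$.

\emph{Step 2: the connecting orbit is a graph.} We now follow this
orbit with increasing $x$, from the saddle $(k,1)$ to the node
$(1,k)$. Along it $M$ increases from $-2\ve$ to $0$. Put
\[
A=\sigma+cp,\qquad B=\sigma-cp,\qquad \mu=k(c+k),\qquad
\nu=k(c-k)<\tfrac12 .
\]
Then $M=-AB-c^2$, and the system \eqref{pq} becomes
\begin{equation}\label{AB}
cA'=\mathrm{const}-A^2-\mu AB,\qquad cB'=\mathrm{const}+B^2-\nu AB .
\end{equation}
We have $-AB=c^2+M\geq3k^2-1>0$ and $A=c$ at the node. So $A>0>B$ on
the closed orbit.

At the saddle the eigenvalues are $-k\pm\sqrt{4-3k^2}$. Let $\Lambda$
be the positive one. Along its eigenvector
\[
\delta\sigma=\Bigl(k+\frac2{\Lambda+2k}\Bigr)\delta p,\qquad
\delta M=2kc^2\delta p+2\ve\,\delta\sigma .
\]
As $M$ increases, our orbit is the branch with $\delta p>0$. Since
$2/(\Lambda+2k)>2/3>c-k$, it has $\delta\sigma>c\,\delta p$. Thus
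$A'>0$ and $B'>0$ near the saddle, and $dB/dA>0$ at the saddle. These
signs persist. Indeed, $M'=-A'B-AB'>0$ implies $A'>0$ as long as
$B'\ge0$, while at a first zero of $B'$ we would have
$cB''=-\nu BA'>0$, which is impossible.

The orbit is therefore a graph $B(A)$ over an interval $[A_*,c]$. This
function is analytic at $A_*$, because the unstable curve of a saddle
is analytic. It is analytic at $c$, because the solution is analytic
and $dA/dM=\sigma_1+cP_1\neq0$ there. So it is analytic on the whole
closed interval.

\emph{Step 3: no such graph exists.} Expand
$B=\sum_jB_j(A-A_0)^j$ at either end $A_0$. Let $\Lambda$ be the
eigenvalue along the curve and $\tilde\Lambda$ the other one. By
\eqref{AB},
\[
c\Lambda=-2A_0-\mu B_0-\mu A_0B_1,\qquad
c\tilde\Lambda=2B_0-\nu A_0+\mu A_0B_1 .
\]
The equation $A'\,dB/dA=B'$ at order $j\ge2$ reads
\begin{align*}
c(j\Lambda-\tilde\Lambda)B_j={}&(\delta_{j2}+\mu B_{j-1})B_1
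+\sum_{i=1}^{j-1}B_iB_{j-i}-\nu B_{j-1}\\
&+\sum_{i=2}^{j-1}(j+1-i)(\delta_{i2}+\mu A_0B_i+\mu B_{i-1})B_{j+1-i}.
\end{align*}
If $B_1,\dots,B_{j-1}>0$, we may keep only the Kronecker terms and the
term with $\nu$, and obtain
\begin{equation}\label{ineq}
c(j\Lambda-\tilde\Lambda)B_j\ge(j-1-\nu)B_{j-1}>0 .
\end{equation}
At the saddle $\Lambda>0>\tilde\Lambda$ and $B_1>0$, so $B_j>0$ for
all $j\geq1$.

Pringsheim's theorem [21] states that a power series with non-negative
coefficients and finite radius of convergence is singular at the
positive real point of its circle of convergence. Since $B$ is
analytic on $[A_*,c]$, the series at the saddle converges beyond $A=c$.
Hence all the coefficients $B_j$, $j\ge1$, at the node are positive as
well. But at the node $j\Lambda-\tilde\Lambda=2(1-\ve j)$, which is
negative for $j>N$. This contradicts \eqref{ineq}.
\end{proof}

To see what this means for collapse, take as initial surface the
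outgoing cone $u=-1$, from the centre to $v=v_1>0$. For small $v_1$ it
contains no trapped sphere. As $u\uparrow0$, the variable $z=v_1/u$
runs through all values below $-v_1$. So the development of these data
contains a trapped sphere whose causal past, back to the initial cone,
is a compact region where the solution is analytic. By Cauchy
stability, all sufficiently close spherical data also form a trapped
sphere. The solution thus lies in the interior of the set of
collapsing data, and not on its boundary.

\section{Concluding Remarks}

The real massless scalar field in four dimensions has infinitely many
analytic self-similar solutions with a regular centre. Their
parameters accumulate at $k^2=1$, as those of Garfinkle's solutions do
in $2+1$ dimensions, and the number of their unstable modes is
unbounded. Since $0<q<k$ inside the past light cone and
$\theta_+=1/k$, $\theta_-=-k$ on it, the gradient of $\phi$ is timelike
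up to and including the cone. In that region they are also analytic
solutions for a stiff fluid.

The numerical values of [8] fit the case $n=2$. They give
$N\simeq2.36$ and $|\lambda-1|\simeq0.065$, while Theorem 2 requires a
mode with $|\lambda-1|\le\ve\simeq0.42$.

Proposition 1 and Theorems 1 and 3 show that no smooth solution with a
regular centre and self-similarity of the first or second kind is
critical. This proves the conclusion of [13] for the whole class. It
also shows that a smooth self-similar critical solution of this model
can only be discretely self-similar, as Choptuik's solution is.

Two questions remain open. For $n\ge2$ we have not proved that the
interval $n<N<n+1$ contains only one smooth solution, nor that the
number of unstable modes is exactly $n-1$. Non-spherical perturbations
have not been considered.

\vspace{1cm}
{\bf \large References}

\begin{description}
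\item{[1]} Choptuik, M.W.: Phys. Rev. Lett. \textbf{70}(1993)9.
\item{[2]} Koike, T., Hara, T. and Adachi, S.: Phys. Rev. Lett.
\textbf{74}(1995)5170.
\item{[3]} Reiterer, M. and Trubowitz, E.: Commun. Math. Phys.
\textbf{368}(2019)143.
\item{[4]} Christodoulou, D.: Ann. of Math. \textbf{140}(1994)607.
\item{[5]} Brady, P.R.: Phys. Rev. \textbf{D51}(1995)4168.
\item{[6]} Singh, J. and Zheng, W.: arXiv:2605.16095.
\item{[7]} Zheng, W.: arXiv:2605.16235.
\item{[8]} Brady, P.R., Choptuik, M.W., Gundlach, C. and Neilsen,
D.W.: Class. Quantum Grav. \textbf{19}(2002)6359; arXiv:gr-qc/0207096.
\item{[9]} Harada, T. and Maeda, H.: Class. Quantum Grav.
\textbf{21}(2004)371.
\item{[10]} Garfinkle, D.: Phys. Rev. \textbf{D63}(2001)044007.
\item{[11]} Garfinkle, D. and Gundlach, C.: Phys. Rev.
\textbf{D66}(2002)044015.
\item{[12]} Cicortas, S. and Rodnianski, I.: arXiv:2612.15843.
\item{[13]} Sharif, M.: arXiv:0704.3648.
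\item{[14]} Merle, F., Rapha\"el, P., Rodnianski, I. and Szeftel, J.:
Ann. of Math. \textbf{196}(2022)567.
\item{[15]} Buckmaster, T., Cao-Labora, G. and G\'omez-Serrano, J.:
arXiv:2208.09445.
\item{[16]} Kristiansen, K.U. and Szmolyan, P.: arXiv:2403.01488.
\item{[17]} Rousseau, C. and Teyssier, L.: arXiv:math/0702214;
Rousseau, C.: arXiv:2011.12456.
\item{[18]} Maeda, H., Harada, T., Iguchi, H. and Okuyama, N.: Prog.
Theor. Phys. \textbf{108}(2002)819; arXiv:gr-qc/0304044.
\item{[19]} Hille, E.: \textit{Ordinary Differential Equations in the
Complex Domain} (Wiley, 1976).
\item{[20]} Newton, R.G.: \textit{Scattering Theory of Waves and
Particles} (Springer, 1982).
\item{[21]} Titchmarsh, E.C.: \textit{The Theory of Functions} (Oxford
University Press, 1939).
\end{description}

\end{document}
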